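\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[Normal forms and moduli for unfolded linear systems]{Normal forms and moduli for unfolded differential linear systems with an arbitrary singular point}
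\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify analytically the unfoldings of an arbitrary singular point $x^{k+1}y'=A(x)y$ of a linear differential system. The singular point may be resonant and the unfolding need not be generic. For each formal class we construct polynomial normal forms with the least possible number of coefficients. These coefficients are holomorphic in the parameter and satisfy no compatibility condition, and part of them are coordinates on the space of Stokes data. The equivalence of two normal forms is decided by a finite linear system. When the group of formal automorphisms is reductive, it reduces to conjugation by this group, and an example shows that reductivity cannot be dropped. In the nonresonant case the normal form is explicit and unique up to diagonal matrices, so that the moduli space consists of the formal invariants and of arbitrary holomorphic germs of Stokes collections. Finally, we identify the singular points for which equivalence at each value of the parameter implies equivalence of the families.
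\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the analytic classification of the families
\begin{equation}\label{E:unf}
p(\e,x)\,y'=A(\e,x)\,y,\qquad y\in\C^n,\quad (\e,x)\in(\C^d\times\C,0),
\end{equation}
where $A$ is a holomorphic germ and $p$ is a monic polynomial in $x$ of degree $k+1\geq2$, holomorphic in $\e$, with $p(0,x)=x^{k+1}$. We call \eqref{E:unf} an \emph{unfolding} of the \emph{confluent system} $x^{k+1}y'=A(0,x)y$. Two unfoldings with the same $p$ are \emph{analytically equivalent} if a substitution $y=P(\e,x)z$, with $P$ an invertible holomorphic germ, carries one to the other. We assume nothing on $A(0,0)$, on $d$, or on the way in which $\e$ enters.

Most of what is known concerns the \emph{nonresonant} case, in which $A(0,0)$ has distinct eigenvalues. A.~Glutsyuk \cite{Gl} recovered the Stokes matrices as limits of transition operators between the singular points of a generic unfolding. For $k=1$, C.~Lambert and C.~Rousseau \cite{LR} gave a complete system of invariants of generic unfoldings. It consists of formal invariants and of unfolded Stokes matrices, defined on a ramified sector in $\e$. They proved that these data are realizable exactly when they satisfy an ``auto-intersection relation'', which they examined further for $n\leq3$ in \cite{LR2}. The classification was extended to all $k$ by J.~Hurtubise, Lambert and Rousseau \cite{HLR}. The realization theorem for all $k$, again under a compatibility condition, is due to Hurtubise and Rousseau \cite{HR}, who also obtained rational normal forms, in general with auxiliary singular points.

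Much less is known in the presence of resonance. V.~Kostov \cite{Ko} showed that if the confluent system is in Birkhoff form, and no two eigenvalues of its residue differ by a nonzero integer, then its unfoldings can be put in Birkhoff form. M.~Klime\v{s} \cite{Kl} gave a complete classification for $n=2$ and $k=1$, when $A(0,0)$ is a Jordan block and a genericity condition holds. Unfoldings of global moduli spaces of connections, a different problem, are studied in \cite{In,Hi}.

Two questions thus remain. One is to classify the unfoldings of an arbitrary singular point. The other, raised in \cite[Section~6]{LR}, is to find universal families and distinguished representatives of the classes; this would replace the compatibility conditions by a free parametrization. We treat both. We prove that every unfolding is analytically equivalent to
\begin{equation}\label{E:NF}
p(\e,x)\,y'=\bigl(A_*(x)+v(\e,x)+p(\e,x)\,Q(\e,x)\bigr)y .
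\end{equation}
Here $A_*$ is a polynomial model for the formal class of the confluent system, $v$ runs through a space of formal deformations of $A_*$, and $Q$ is a combination of finitely many monomials whose coefficients are coordinates on the space of Stokes data. The coefficients of $v$ and $Q$ are free holomorphic germs in $\e$, and their number is optimal. In the nonresonant case $A_*+v$ is the diagonal formal normal form, and
\begin{equation}\label{E:window}
Q_{ii}=0,\qquad Q_{ij}=x^{N_{ij}}\sum_{l=0}^{k-1}q_{ijl}(\e)x^l,\qquad N_{ij}=\bigl\lfloor|\lambda_i-\lambda_j|\,r^{-k}\bigr\rfloor ,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $A(0,0)$ and $r$ is a small auxiliary number. This form is unique up to diagonal conjugation, and it covers the reducible systems as well.

We use no sectors in the parameter space. The passage from $\e=0$ to the unfolding is the usual implicit function argument for versal deformations, as in \cite{Ar}, combined with the index theorem of B.~Malgrange \cite{Ma}. The main work lies at $\e=0$, in the choice of monomials for which the homological equation is solvable with good bounds on a shrinking disk. The idea of obtaining unique normal forms by placing the moduli at a high order comes from the theory of saddle-nodes, in the work of R.~Sch\"afke and L.~Teyssier \cite{ST} and of Rousseau and Teyssier \cite{RT}; see also the large twist parameter of J.~\'Ecalle \cite{Ec}. In \eqref{E:window} the order depends on the entry, and it is the order of optimal truncation on the circle $|x|=r$.

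The plan is the following. Section~\ref{S:eps0} collects the classical facts that we need for $\e=0$. Section~\ref{S:NF} establishes the normal form (Theorems~\ref{T:NF} and~\ref{T:nonres}), assuming estimates that are proved in Section~\ref{S:monomials}. Section~\ref{S:inv} contains the classification theorem (Theorem~\ref{T:class}), the moduli space in the reductive case (Corollary~\ref{C:moduli}), and a counterexample in the nonreductive case (Example~\ref{X:nonred}). It ends with a classification by monodromy (Theorem~\ref{T:mon}) and with a criterion for an unfolding to be determined by its individual members (Theorem~\ref{T:rigid}).

\section{Formal models and Stokes data, $\e=0$}\label{S:eps0}

We put $\cO=\Mat_n(\C\{x\})$ and $\hO=\Mat_n(\C[[x]])$, and we identify the system $x^{k+1}y'=Ay$ with $A\in\cO$. An \emph{intertwiner} of $A$ and $\tilde A$ is a solution $P$ of
\[
x^{k+1}P'=AP-P\tilde A .
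\]
For unfoldings, $x^{k+1}$ is replaced by $p$. The equivalences are the invertible intertwiners. When $A=\tilde A$ we speak of \emph{endomorphisms}. A convergent endomorphism has the form $YCY^{-1}$, with $Y$ a fundamental matrix and $C$ constant, so its characteristic polynomial does not depend on $x$.

\begin{lemma}\label{L:model}
Every system is equivalent, by a matrix of $\GL_n(\C[[x]])$, to a polynomial system $A_*$ whose formal endomorphisms all converge. If the algebra $E$ of these endomorphisms is semisimple, we can moreover arrange that
\begin{equation}\label{E:blocks}
\C^n=\bigoplus_i\C^{n_i}\otimes\C^{m_i},\qquad A_*=\bigoplus_iA_i\otimes I,\qquad E=\bigoplus_iI\otimes\Mat_{m_i}(\C).
\end{equation}
\end{lemma}

\begin{proof}
Some $\hat\Theta\in\GL_n(\C((x)))$ relates the system to a convergent quasi-split one, and all formal meromorphic endomorphisms of a quasi-split system converge \cite[Chapter~3]{PS}. If $\Theta$ is a sufficiently long truncation of $\hat\Theta$, then $\hat\Theta\Theta^{-1}\in\GL_n(\C[[x]])$. The transform of the quasi-split system by $\Theta$ is therefore a convergent system with the required properties, except that it need not be polynomial. Birkhoff's factorization of a fundamental matrix on an annulus shows that every system is analytically equivalent to a polynomial one, of some degree (see \cite[\S20]{IY}).

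Suppose that $E$ is semisimple, with matrix units $e^i_{ab}(x)$. The matrix $P(x)=\sum_{i,a}e^i_{a1}(x)e^i_{1a}(0)$ satisfies $P(0)=I$ and $e(x)P(x)=P(x)e(0)$ for all $e\in E$. After the substitution given by $P$, the algebra $E$ consists of constant matrices, which then commute with the system. This gives \eqref{E:blocks}, and we make each $A_i$ polynomial.
\end{proof}

\begin{notation}\label{N:model}
We fix such a \emph{model} $A_*$. We let $G$ be the group of units of $E$, and
\[
Lu=x^{k+1}u'-[A_*,u].
\]
A \emph{monomial} is an elementary matrix times a power of $x$. We fix a complement $V$ of $L(\hO)$ in $\hO$ spanned by monomials; it is finite dimensional by Theorem~\ref{T:classical}. In the case \eqref{E:blocks}, $L$ is a direct sum of operators $L_{ij}\otimes\mathrm{id}$, with $\mathrm{id}$ acting on $m_i\times m_j$ matrices. We then choose the monomials for each $L_{ij}$, so that $V$ is an $E$-bimodule.
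\end{notation}

The group $G$ is reductive exactly when $E$ is semisimple. This holds, for instance, if the exponential parts $q_1,\dots,q_n$ of the formal solutions are pairwise distinct, ramified or not, because endomorphisms are then diagonal in a basis of formal solutions. In the nonresonant case we take for $A_*$ the diagonal formal normal form $\Lambda(x)$, of degree at most $k$. Then $E$ consists of the constant diagonal matrices, and $V$ of the diagonal polynomials of degree at most $k$.

\begin{definition}
A \emph{marked system} is a pair $(A,\hat H)$, with $A\in\cO$ and $\hat H$ an invertible formal intertwiner of $A$ and $A_*$. Two of them are \emph{isomorphic} if the quotient $\hat H_1\hat H_2^{-1}$ of their markings converges. The set $\St$ of isomorphism classes is the \emph{space of Stokes data}. The group $G$ acts on it by $g\cdot(A,\hat H)=(A,\hat Hg^{-1})$.
\end{definition}

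The orbits of $G$ in $\St$ are the analytic classes contained in the formal class of $A_*$. Let $\iota=\sum_{i\ne j}\deg(q_i-q_j)$ be the irregularity of $L$, the degrees being taken in $1/x$. We use the following classical results.

\begin{theorem}\label{T:classical}
\begin{enumerate}
\item[(i)] {\rm(Malgrange \cite{Ma})} The operator $L$ has finite index $-kn^2$ on $\cO$ and $\iota-kn^2$ on $\hO$. Hence $\dim V+\iota=kn^2+\dim E$.
\item[(ii)] {\rm(Malgrange, Sibuya, Babbitt and Varadarajan \cite{Si,BV})} The set $\St$ is a complex manifold isomorphic to $\C^\iota$. If $A$ and each Taylor coefficient of $\hat H$ depend holomorphically on a parameter, so does the class of $(A,\hat H)$.
\end{enumerate}
\end{theorem}

In the nonresonant case, a point of $\St$ is a collection of $2k$ Stokes matrices. With a suitable order on the eigenvalues, they are arbitrary unipotent matrices, alternately upper and lower triangular, and $G$ acts on them by conjugation \cite[\S20]{IY}.

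\section{The normal form}\label{S:NF}

\subsection{Statement of the theorems}

For $f=\sum f_mx^m$ we put $\|f\|_r=\sum|f_m|r^m$, where $|f_m|$ is the sum of the moduli of the entries of $f_m$. We also write $A_Q=A_*+x^{k+1}Q$.

\begin{theorem}\label{T:NF}
Let $A_*$ be any model. For each small $r>0$ there are a space $W_r$ of dimension $\iota$, spanned by monomials, and an open ball $\cQ_r\subset W_r$ centered at $0$, with the following properties.
\begin{enumerate}
\item[(i)] Each system $A_Q$, $Q\in W_r$, has a distinguished marking $\hat H_Q$. The map $\sigma$ sending $Q$ to the class of $(A_Q,\hat H_Q)$ is a biholomorphism from $\cQ_r$ onto an open set $\St_r\subset\St$. Every compact subset of $\St$ lies in $\St_r$ for all sufficiently small $r$.
\item[(ii)] Suppose that the confluent system of \eqref{E:unf}, with some marking, has the class $\sigma(Q^0)$, $Q^0\in\cQ_r$. Then \eqref{E:unf} is analytically equivalent to \eqref{E:NF} for some holomorphic germs
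\[
v:(\C^d,0)\to(V,0),\qquad Q:(\C^d,0)\to(W_r,Q^0).
\]
\item[(iii)] The number of coefficients of $(v,Q)$ is $kn^2+\dim E$. No holomorphic family with fewer parameters induces, up to equivalence, all the unfoldings of $A_*$ with $p=x^{k+1}$.
\end{enumerate}
In the case \eqref{E:blocks}, $W_r$ is an $E$-bimodule.
\end{theorem}

By (i), assertion (ii) applies to every unfolding once $r$ is small enough.

\begin{theorem}\label{T:nonres}
In the nonresonant case, Theorem~\ref{T:NF} holds with $W_r$ the space of matrices of the form \eqref{E:window} and with
$\cQ_r=\{Q\in W_r:\|Q\|_r<\exp(-r^{1/2-k})\}$.
\end{theorem}

In this case \eqref{E:NF} is a prenormal form in the sense of \cite[Section~3]{LR}, so the coefficients of $\Lambda+v$ are the formal invariants of the unfolding.

\subsection{Introduction to the proofs}

Let $\cB_r$ be the Banach algebra of the matrices $f$ with $\|f\|_r<\infty$, and let $\cB^1_r=\{u\in\cB_r:u'\in\cB_r\}$. The inclusion $\cB_r^1\subset\cB_r$ is compact. Hence any operator of the form
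\begin{equation}\label{E:Fred}
u\mapsto x^{k+1}u'-Au+u\tilde A,\qquad A,\tilde A\in\cB_r,
\end{equation}
is Fredholm from $\cB^1_r$ to $\cB_r$, with the index $-kn^2$ of its first term. We will often use that a solution of a linear equation $pu'=Au-u\tilde A+f$ with polynomial coefficients is entire as soon as it is holomorphic on a disk containing the zeros of $p$. In particular $E\subset\cB_r^1$.

Let $N\geq1$ and $c\geq k$ be integers such that
\begin{equation}\label{E:A0}
L\text{ is injective on }x^N\hO,\qquad L(x^m\hO)\supset x^{m+c}\hO\quad\text{for }m\geq N .
\end{equation}
They exist by Lemma~\ref{L:apriori}, and in the nonresonant case we take $N=1$ and $c=k$. The algebra $E$ injects into the jets of order $N-1$. We fix a complement of its image, and we let $\hat U\subset\hO$ and $U_r\subset\cB^1_r$ consist of the matrices whose jet lies in this complement. Then
\[
\hO=E\oplus\hat U,\qquad \cB^1_r=E\oplus U_r,\qquad x^N\hO\subset\hat U .
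\]

For $F\in x^{N+c}\hO$, the equation $Lu=F+Fu$ has a unique solution $u\in x^N\hO$. Indeed, by \eqref{E:A0}, the map $u\mapsto L^{-1}(F+Fu)$ is an $x$-adic contraction of $x^N\hO$. Thus $A_*+F$ has a unique marking congruent to $I$ modulo $x^N$, and its Taylor coefficients are polynomials in those of $F$. For $F=x^{k+1}Q$, this is the marking $\hat H_Q$.

\begin{definition}\label{D:adm}
A family of spaces $W_r$ of polynomial matrices, with $x^{k+1}W_r\subset x^{N+c}\hO$, is \emph{admissible} if there are numbers $K=K(r)\geq1$ and $0<\eta=\eta(r)\leq r$, with $K\eta\to0$ as $r\to0$, for which the following holds.
\begin{enumerate}
\item[(A1)] For small $r$, each $f\in\cB_r$ can be written uniquely as
\[
f=Lu+v+x^{k+1}Q,\qquad (u,v,Q)\in U_r\times V\times W_r,
\]
and $\|u\|_r+\|x^{k+1}Q\|_r\leq K\|f\|_r$.
\item[(A2)] For all small $r$, any given marked system is isomorphic to some $(A_*+F,\hat H)$ with $F\in x^{N+c}\cB_r$, $\|F\|_r\leq\eta^{k+3}$ and $\hat H\equiv I \bmod x^N$. The bound on $r$ is uniform for the systems $(A_Q,\hat H_Q)$ with $Q$ in a bounded subset of a fixed $W_{r_0}$.
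\end{enumerate}
\end{definition}

\begin{proposition}\label{P:adm}
\begin{enumerate}
\item[(i)] Every model has an admissible family spanned by monomials. In the case \eqref{E:blocks} it can be chosen to consist of $E$-bimodules.
\item[(ii)] In the nonresonant case the spaces \eqref{E:window} are admissible, with $\eta=\exp(-r^{1/2-k})$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{S:monomials}. We now fix an admissible family and put $\cQ_r=\{Q\in W_r:\|Q\|_r<\eta\}$. Comparing indices in (A1) gives $\dim V+\dim W_r=kn^2+\dim E$, whence $\dim W_r=\iota$. It remains to prove (i)--(iii) of Theorem~\ref{T:NF} for this family, and both theorems will follow.

In (A1) we write $u=\Gamma f$ and $x^{k+1}Q=\Pi f$. Note that
\begin{equation}\label{E:high}
f\in x^{N+c}\cB_r\quad\Longrightarrow\quad v=0\ \text{ and }\ \Gamma f\in x^N\cB^1_r .
\end{equation}
Indeed $f-\Pi f=L\hat u$ with $\hat u\in x^N\hO$. So $v\in V\cap L(\hO)=0$, and then $\Gamma f-\hat u\in E\cap\hat U=0$.

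\begin{lemma}\label{L:iso}
Let $r$ be small, $Q,\tilde Q\in\cQ_r$ and $0<\rho\leq r$. The map
\[
(u,v_1,Q_1)\mapsto x^{k+1}u'-A_Qu+uA_{\tilde Q}+v_1+x^{k+1}Q_1
\]
is an isomorphism from $U_\rho\times V\times W_r$ onto $\cB_\rho$.
\end{lemma}

\begin{proof}
For $\rho=r$, the map differs from that of (A1) by a term of norm at most $2\eta\|u\|_r$. As $2K\eta<1$, a Neumann series inverts it. For $\rho<r$, its index is still zero. If $(u,v_1,Q_1)$ is in its kernel, then $u$ is entire, so the case $\rho=r$ shows that the kernel is trivial.
\end{proof}

\subsection{The confluent systems}

We prove Theorem~\ref{T:NF}(i). The map $\sigma$ is holomorphic by Theorem~\ref{T:classical}(ii). Suppose that $\sigma(Q)=\sigma(\tilde Q)$ with $Q,\tilde Q\in\cQ_r$. Then $\hat H_Q\hat H_{\tilde Q}^{-1}=I+u$ is a convergent intertwiner, hence entire, and $u\in U_r$. The intertwining equation reads
\[
x^{k+1}u'-A_Qu+uA_{\tilde Q}+x^{k+1}(\tilde Q-Q)=0,
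\]
so $Q=\tilde Q$ by Lemma~\ref{L:iso}. An injective holomorphic map between manifolds of the same dimension is biholomorphic onto an open set.

Now take any point of $\St$, and represent it by $(A_*+F,\hat H)$ as in (A2). The matrix $I+u$ intertwines $A_*+F$ and $A_Q$ if and only if
\[
Lu+x^{k+1}Q=F+Fu-u\,x^{k+1}Q .
\]
By \eqref{E:high}, it suffices to find a fixed point in $x^{N+c}\cB_r$ of the map
\[
f\mapsto F+F\,\Gamma f-(\Gamma f)(\Pi f),
\]
and to take $u=\Gamma f$ and $x^{k+1}Q=\Pi f$. Since $K^2\|F\|_r\leq(K\eta)^2\to0$, this map is a contraction of the ball $\|f\|_r\leq2\|F\|_r$ for small $r$. Its fixed point satisfies
\[
\|u\|_r\leq2K\eta^{k+3}<1,\qquad \|Q\|_r\leq2K\eta^{k+3}r^{-k-1}\leq2K\eta^2<\eta .
\]
So $I+u$ is invertible and $Q\in\cQ_r$. The marking $(I+u)^{-1}\hat H$ of $A_Q$ is congruent to $I$ modulo $x^N$, hence equals $\hat H_Q$. The given point therefore lies in $\St_r$ for all small $r$.

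In particular the open sets $\St_{r_0}$ cover $\St$. By the uniformity in (A2), each of them is contained in $\St_r$ for all small $r$. This proves the assertion on compact sets. \qed

\subsection{The unfolded systems}

We prove Theorem~\ref{T:NF}(ii). After a substitution independent of $\e$, we have $A(0,\cdot)=A_{Q^0}$. Choose $\rho\leq r$ such that $\e\mapsto A(\e,\cdot)$ is holomorphic with values in $\cB_\rho$. We have to solve
\[
pu'-A(\e,\cdot)(I+u)+(I+u)(A_*+v+pQ)=0
\]
for $(u,v,Q)\in U_\rho\times V\times W_r$. At $\e=0$, the triple $(0,0,Q^0)$ is a solution, and the derivative with respect to $(u,v,Q)$ at this point is the isomorphism of Lemma~\ref{L:iso}. The implicit function theorem gives a solution holomorphic in $\e$, and $I+u$ is the required equivalence.

For (iii), let $B(t,x)$ be a family, with $B(0,\cdot)=A_*$, that induces all the unfoldings in question. Apply this to $A_*+w$, with the parameter $w\in V\oplus x^{k+1}W_r$. We get holomorphic germs $t(w)$ and $P(w,x)$, with $t(0)=0$ and $P(0,\cdot)=g\in G$, such that
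\[
x^{k+1}P'=B(t(w),x)P-P(A_*+w).
\]
Differentiating at $0$ in a direction $w$ annihilated by $dt$ gives $L\dot P=-gw$. As $L$ is a derivation that vanishes on $E$, we obtain $w=-L(g^{-1}\dot P)$, and Lemma~\ref{L:iso} forces $w=0$. Thus $dt$ is injective, which proves (iii). \qed

\section{Complete system of invariants and realization}\label{S:inv}

\subsection{The classification theorem}

Equivalent unfoldings have formally equivalent confluent systems. Any two unfoldings with formally equivalent confluent systems can be put in the form \eqref{E:NF} with the same model and the same $r$. Conversely, any germs $v$ and $Q$ with $v(0)=0$ and $Q(0)\in\cQ_r$ define an unfolding, so there is no obstruction to realization. It remains to compare two normal forms.

\begin{theorem}\label{T:class}
There is a family of linear maps $\Phi:E\to V\times W_r$, depending holomorphically on $(p,v,Q,\tilde v,\tilde Q)$ in a neighborhood of the set $\{p=x^{k+1},\ v=\tilde v=0,\ Q,\tilde Q\in\cQ_r\}$, with the following properties.
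\begin{enumerate}
\item[(i)] At each point of this neighborhood, the projection of $\cB^1_r=E\oplus U_r$ onto $E$ maps the entire intertwiners of $A_*+v+pQ$ and $A_*+\tilde v+p\tilde Q$ bijectively onto $\ker\Phi$.
\item[(ii)] Two normal forms \eqref{E:NF} are analytically equivalent if and only if there is a holomorphic germ $g:(\C^d,0)\to G$ such that
\[
\Phi\bigl(p(\e),v(\e),Q(\e),\tilde v(\e),\tilde Q(\e)\bigr)\,g(\e)\equiv0 .
\]
\item[(iii)] In the case \eqref{E:blocks}, $\Phi g=(g\tilde v-vg,\ g\tilde Q-Qg)$, and the intertwiner corresponding to $g\in\ker\Phi$ is $g$ itself. So two normal forms are equivalent if and only if they are conjugate by a germ $g(\e)\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
\mathcal DP=pP'-(A_*+v+pQ)P+P(A_*+\tilde v+p\tilde Q).
\]
The map $(u,v_1,Q_1)\mapsto\mathcal Du+v_1+pQ_1$, from $U_r\times V\times W_r$ to $\cB_r$, depends holomorphically on the data. It is invertible on the given set by Lemma~\ref{L:iso}, hence on a neighborhood of it. So for each $g\in E$ there is a unique triple such that
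\begin{equation}\label{E:Phi}
\mathcal D(g+u)=v_1+pQ_1,\qquad (u,v_1,Q_1)\in U_r\times V\times W_r .
\end{equation}
We define $\Phi g=(v_1,Q_1)$, and (i) follows.

An intertwiner $P(\e,x)$ that is holomorphic near $(0,0)$ is entire in $x$, so it defines a holomorphic germ with values in $\cB^1_r$. By (i) and \eqref{E:Phi}, such intertwiners correspond to the holomorphic germs $g(\e)\in\ker\Phi$. Let $Q^0$ and $\tilde Q^0$ be the values of $Q$ and $\tilde Q$ at $\e=0$. The matrix $\hat H_{Q^0}^{-1}P(0,\cdot)\hat H_{\tilde Q^0}$ belongs to $E$ and is congruent to $P(0,\cdot)$ modulo $x^N$. It is thus equal to $g(0)$. Therefore $P(0,0)$ is invertible exactly when $g(0)\in G$, which gives (ii).

In the case \eqref{E:blocks}, we have $\mathcal Dg=(g\tilde v-vg)+p(g\tilde Q-Qg)$. Since $V$ and $W_r$ are bimodules, the solution of \eqref{E:Phi} has $u=0$. This gives (iii).
\end{proof}

\subsection{The moduli space}

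Suppose that $G$ is reductive. For each orbit of $G$ in $\St$, fix $r$ such that $\St_r$ meets this orbit. To an unfolding whose confluent system belongs to the orbit, we attach a normal form $(v,Q)$ and the germ $S(\e)=\sigma(Q(\e))$. Its value $S(0)$ is the Stokes data of the confluent system.

\begin{corollary}\label{C:moduli}
Fix $p$ and a formal class of confluent systems for which $G$ is reductive. The above construction is a bijection from the analytic classes of unfoldings onto the set of all pairs of holomorphic germs
\[
v:(\C^d,0)\to(V,0),\qquad S:(\C^d,0)\to\St,
\]
modulo $(v,S)\sim(gvg^{-1},g\cdot S)$, where $g:(\C^d,0)\to G$ is holomorphic.
\end{corollary}

\begin{proof}
Uniqueness of the distinguished marking gives $\hat H_{gQg^{-1}}=g\hat H_Qg^{-1}$, so that $\sigma(gQg^{-1})=g\cdot\sigma(Q)$. Conversely, let $\sigma(Q)=g\cdot\sigma(\tilde Q)$ with $Q,\tilde Q\in\cQ_r$. Then $\hat H_Qg\hat H_{\tilde Q}^{-1}$ is a convergent intertwiner congruent to $g$ modulo $x^N$, so $Q=g\tilde Qg^{-1}$ by Theorem~\ref{T:class}. Together with Theorem~\ref{T:class}(iii), these two facts show that the map is well defined and injective.

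Given $(v,S)$, we act by a constant element of $G$ to bring $S(0)$ into the chosen $\St_r$. The pair is then realized by the normal form with $Q=\sigma^{-1}\circ S$.
\end{proof}

\begin{remark}
Let $p=x^2-\e$, and fix nonresonant formal invariants. By \cite[\S4.13 and Theorem~5.2]{LR}, the analytic classes correspond to the classes of unfolded Stokes collections satisfying the auto-intersection relation. Corollary~\ref{C:moduli} thus parametrizes all the solutions of this relation. They correspond to arbitrary pairs of holomorphic germs $(S_R(\e),S_L(\e))$ of unipotent matrices, one upper and one lower triangular, modulo conjugation by a holomorphic diagonal germ. In the same way it parametrizes the solutions of the compatibility conditions of \cite{HR}, for all $k$. The matrices $S_R$ and $S_L$ agree at $\e=0$ with the unfolded Stokes matrices, but they differ from them in general, since the latter cannot always be chosen holomorphic in $\e$ \cite{LR2}.
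\end{remark}

When $G$ is not reductive, the equation $\Phi g=0$ cannot in general be replaced by a linear action of $G$.

\begin{example}\label{X:nonred}
Take $n=2$, $p=x^{k+1}$ and $A_*=x^ke_{12}$, where the $e_{ij}$ are the elementary matrices. Then $E=\C[e_{12}]$, $G\simeq\C^*\times\C$ and $\iota=0$. We let $V$ be spanned by $x^ke_{11}$, $x^ke_{21}$ and the monomials of degree less than $k$. An algebraic representation of $G$ on $V$ in which the scalars act trivially has the form $s\mapsto e^{sX}$, with $X$ nilpotent. We claim that there is no such $X$, and no local biholomorphism $\mu$ of $(V,0)$, for which two germs $v$ and $\tilde v$ give equivalent unfoldings exactly when $\mu(\tilde v)=e^{s(\e)X}\mu(v)$ for some holomorphic germ $s$.

Suppose that they exist. Put
\[
C=\begin{pmatrix}0&1\\a^2&0\end{pmatrix},\qquad Z=\begin{pmatrix}-a&1\\-a^2&a\end{pmatrix},\qquad v(a,b)=a^2x^ke_{21}+bZ,
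\]
so that $[C,Z]=2aZ$ and $A_*+v(a,b)=x^kC+bZ$. With the parameter $\e=(a,b,t)$, the germs $v(a,b)$ and $v(a,be^{2at})$ give unfoldings conjugate by $e^{tC}$. Fix small $a,t\neq0$. Write $\mu(v(a,b))=\mu_0+b\mu_1+\cdots$, where $\mu_1\ne0$, and $s=s_0+bs_1+\cdots$. The terms of order $0$ and $1$ in $b$ give
\[
s_0X\mu_0=0,\qquad e^{2at}\mu_1=e^{s_0X}(\mu_1+s_1X\mu_0).
\]
If $X\mu_0=0$, a unipotent matrix has the eigenvalue $e^{2at}\neq1$, which is impossible. Otherwise $s_0=0$, and $\mu_1$ is a multiple of $X\mu_0$. Then $Z$ is tangent to the curve $s\mapsto\mu^{-1}(e^{sX}\mu_0)$. The systems on this curve are equivalent to $x^kC$, hence divisible by $x^k$, whereas $Z$ is not. This proves the claim.
\end{example}

\subsection{Monodromy and fixed values of the parameter}

We call $\Sigma\subset\C^d$ a \emph{set of uniqueness} if every holomorphic germ at $0$ that vanishes on $\Sigma$ is zero. Examples are an open set adherent to $0$ and, for $d=1$, a sequence of nonzero values tending to $0$.

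When the singular points are generically Fuchsian and nonresonant, the class of an unfolding also has an elementary description that involves no normal form. Monodromy is used in a similar way in \cite{HR}. Fix a disk on which two unfoldings are defined, and a point $x_0\neq0$ in it. Let $Y$ and $\tilde Y$ be the fundamental matrices equal to $I$ at $x_0$, and let $\mathcal M_\e$ and $\tilde{\mathcal M}_\e$ be their monodromy representations.

\begin{theorem}\label{T:mon}
Consider two unfoldings with the same $p$. Suppose that, for $\e$ in a set of uniqueness $\Sigma$, the zeros of $p$ are simple and no residue of either system has two eigenvalues differing by a nonzero integer. The unfoldings are analytically equivalent if and only if there is a holomorphic germ $g:(\C^d,0)\to\GL_n(\C)$ such that, for small $\e\in\Sigma$, corresponding residues have the same eigenvalues and $\mathcal M_\e\,g(\e)=g(\e)\,\tilde{\mathcal M}_\e$.
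\end{theorem}

\begin{proof}
An equivalence $P$ extends to the whole disk, conjugates the residues, and provides $g(\e)=P(\e,x_0)$.

Conversely, put $P=Yg\tilde Y^{-1}$. For $\e\in\Sigma$, this matrix is single valued outside the zeros of $p$. Near such a zero $x_l$ we can write $Yg=H(x-x_l)^R$ and $\tilde Y=\tilde H(x-x_l)^{\tilde R}$, with $H,\tilde H$ holomorphic and invertible, and $R,\tilde R$ conjugate to the residues \cite[\S16]{IY}. We have $e^{2\pi iR}=e^{2\pi i\tilde R}$, and the hypothesis on the eigenvalues shows that $R$ and $\tilde R$ are obtained from this matrix by the same branch of the logarithm. So $R=\tilde R$, and $P^{\pm1}$ are holomorphic at $x_l$.

On a fixed annulus through $x_0$, the variation of $P$ around the annulus is holomorphic in $\e$ and vanishes on $\Sigma$, hence identically. The same then holds for the Laurent coefficients of negative index of $P$ and $P^{-1}$. Thus $P$ is an analytic equivalence.
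\end{proof}

The next theorem tells when no regularity in $\e$ is needed. The implication (a)$\Rightarrow$(b) extends a result obtained in \cite{Kl} for the singular points studied there.

\begin{theorem}\label{T:rigid}
For a system $A_0\in\cO$, the following are equivalent.
\begin{enumerate}
\item[(a)] The convergent endomorphisms of $A_0$ are the scalars.
\item[(b)] Two unfoldings of $A_0$ with the same $p$ are analytically equivalent as soon as their members are equivalent, on a fixed disk, for each $\e$ in some set of uniqueness.
\end{enumerate}
If {\rm(a)} fails, there are two inequivalent unfoldings of $A_0$ whose members are equivalent for every small $\e$.
\end{theorem}

\begin{proof}
Assume (a), and put both unfoldings in normal form with the same $Q^0$. Let $\Phi(\e)$ be the resulting holomorphic matrix. By Theorem~\ref{T:class}(i), $\ker\Phi(0)=\C I$, and $\ker\Phi(\e)\ne0$ on a set of uniqueness. So the minors of size $\dim E$ vanish identically, and $\Phi(\e)$ has constant rank $\dim E-1$ near $0$. Its kernel has a holomorphic generator $g(\e)$ with $g(0)=I$, and Theorem~\ref{T:class}(ii) gives (b).

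Assume that (a) fails. Subtracting an eigenvalue from a nonscalar endomorphism gives an endomorphism $Z\neq0$ with $\det Z=0$. Let $A_1$ be a system satisfying (a). By Theorem~\ref{T:class}, we may take a nonresonant $A_Q$ with $Q\in\cQ_r$ and $Q_{ij}\ne0$ for all $i\neq j$. Put $C=A_1-A_0$. The endomorphisms of $A_0+sC$ form the kernel of a Fredholm operator \eqref{E:Fred} that is holomorphic in $s\in\C$. The set of $s$ for which this kernel has dimension greater than $1$ is analytic and does not contain $1$, so it is discrete. Hence $A_0+sC$ satisfies (a) for small $s\ne0$.

Take $d=1$, $p=x^{k+1}$ and $P=Z+\e I$. The determinant of $P$ is a monic polynomial of degree $n$ in $\e$ alone, so $\e^nP^{-1}$ is holomorphic. Therefore
\[
A=A_0+\e^{n+1}C,\qquad \tilde A=A_0+\e^{n+1}P^{-1}CP
\]
are unfoldings of $A_0$. They are equal at $\e=0$, and equivalent through $P$ for small $\e\neq0$. For such $\e$, every intertwiner of $A$ and $\tilde A$ is a scalar multiple of $P$. An analytic equivalence would thus have the form $\phi(\e)P$, where $\phi$ is bounded because $Z\ne0$. Its determinant would vanish at $\e=0$, a contradiction.
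\end{proof}

\section{Construction of the monomials}\label{S:monomials}

We now prove Proposition~\ref{P:adm}. The letter $C$ denotes constants independent of $r$.

\subsection{An a priori estimate}

\begin{lemma}\label{L:apriori}
There are integers $N\geq1$, $c\geq k$ and $a\geq1$ such that \eqref{E:A0} holds and, for small $r$,
\[
\|u\|_r\leq r^{-a}\|Lu\|_r,\qquad u\in x^N\cB^1_r .
\]
\end{lemma}

\begin{proof}
Regard $L$ as a system of size $n^2$. By the Hukuhara--Turrittin theorem \cite[Chapter~3]{PS}, there are a ramification $x=s^\nu$ and $\hat\Theta\in\GL_{n^2}(\C((s)))$ such that
\[
\hat\Theta^{-1}\circ\nu x^{-k}L\circ\hat\Theta=D:=s\frac{d}{ds}-\mathrm{diag}(\varphi_i)-J ,
\]
with $\varphi_i\in\C[1/s]$ and $J$ constant and strictly upper triangular.

Let $\ell=s\,d/ds-\varphi$ be one of the diagonal operators, and let $m_0$ be large. Comparison of lowest order terms shows that $\ell$ is injective on $s^{m_0}\C[[s]]$, and that the image of $s^m\C[[s]]$ contains $s^m\C[[s]]$ for $m\geq m_0$. By back substitution, $D$ has the same properties. Multiplication by $\hat\Theta^{\pm1}$ lowers orders by a bounded amount, and a solution of $Lu=f\in\hO$ in powers of $s$ can be averaged over the substitutions $s\mapsto\zeta s$, $\zeta^\nu=1$. This proves \eqref{E:A0} for large $N$ and $c$.

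Let $|\cdot|_\rho$ be the supremum norm on $|s|\leq\rho$. We claim that, for small $\rho$,
\begin{equation}\label{E:scalar}
|z|_\rho\leq8\,|\ell z|_\rho
\end{equation}
whenever $z$ is holomorphic in $|s|<\rho$, of class $C^1$ up to the boundary, and vanishes to order $m_0$ at $0$. Put $f=\ell z$. If $\varphi$ is constant, then $z(s)=\int_0^1f(\tau s)\tau^{-\varphi-1}d\tau$ and $|f(\tau s)|\leq\tau^{m_0}|f|_\rho$, which gives the claim.

Suppose that $\varphi$ has a pole of order $\kappa\geq1$, and let $\psi$ be a primitive of $\varphi(s)/s$. Along the circle $s=\rho e^{i\theta}$ we have
\[
\frac{d}{d\theta}\Re\psi=-\Im\varphi,\qquad \frac{d}{d\theta}\arg\varphi=-\kappa+O(\rho).
\]
Start from a point $s$ of the circle. If $\arg\varphi(s)\in[0,\pi]$, let $\theta$ decrease; if $\arg\varphi(s)\in(-\pi,0)$, let it increase. After an angle of at most $2\pi$ we reach a point where $\varphi$ is real and negative, and $\Re\psi$ has not decreased on the way. From there we go radially to $0$. On this segment $\arg\varphi=\pi+O(\rho)$, so $\Re\psi$ increases again. Let $\gamma$ be the reverse of this path. Since $z(0)=0$,
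\[
z(s)=\int_\gamma e^{\psi(s)-\psi(h)}f(h)\frac{dh}{h},\qquad |e^{\psi(s)-\psi(h)}|\leq1 .
\]
Moreover $f(0)=0$, so $|f(h)|\leq|f|_\rho|h|/\rho$. Hence $|z(s)|\leq(1+2\pi)|f|_\rho$, and \eqref{E:scalar} follows.

Back substitution now gives $|z|_\rho\leq C|Dz|_\rho$ for vectors $z$ of the same kind. If $\Theta$ is a long enough truncation of $\hat\Theta$, then $\Theta^{-1}\circ\nu x^{-k}L\circ\Theta=D+O(s)$, and for small $\rho$ the term $O(s)$ is absorbed in this estimate. We apply it to $z=\Theta^{-1}u$, with $\rho^\nu=r$ and $N$ large. It bounds $\sup_{|x|\leq r}|u|$ by a fixed power of $1/r$ times $\|Lu\|_r$. The same kind of bound follows for $xu'=x^{-k}(Lu+[A_*,u])$ on $|x|=r$. Finally $u(0)=0$, so the Cauchy--Schwarz inequality and Parseval's identity give $\|u\|_r\leq C\sup_{|x|=r}|xu'|$.
\end{proof}

\subsection{Choice of the monomials for an arbitrary model}

We prove Proposition~\ref{P:adm}(i). Put $\mathcal J=x^{N+c}\cB_r$. The space $L(x^N\cB^1_r)$ is closed in $\cB_r$, of codimension $(k+N)n^2$. So the quotient $\mathcal J/(\mathcal J\cap L(x^N\cB^1_r))$ has dimension at most $(k+N)n^2$. The normalized monomials $e_{ij}(x/r)^m$, $m\geq N+c$, have bounded images in this quotient, and these images span it.

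We use Auerbach's argument of maximal volume. Among the bases of the quotient formed by such images, choose one whose determinant has modulus at least half the supremum. By Cramer's rule, every normalized monomial has coordinates of modulus at most $2$ in this basis. Let $x^{k+1}W_r$ be the span of the chosen monomials. Since $\|\cdot\|_r$ is the $\ell^1$ norm with respect to the normalized monomials, the resulting projection $\Pi:\mathcal J\to x^{k+1}W_r$ has norm at most $2(k+N)n^2$. In the case \eqref{E:blocks} we make this choice for each $L_{ij}$, so that $W_r$ is a bimodule and the bound still holds.

For $f\in\mathcal J$ we have $f-\Pi f=Lu$ with $u\in x^N\cB^1_r$, and Lemma~\ref{L:apriori} gives $\|u\|_r\leq Cr^{-a}\|f\|_r$.

Next, let $f$ be a polynomial of degree less than $N+c$. Write $f=L\hat u+v$ with $\hat u\in\hat U$ and $v\in V$, and let $u_0$ be the part of $\hat u$ of degree less than $N+c$. Then $f-Lu_0-v$ is a polynomial in $\mathcal J$, to which the previous step applies. This polynomial and $u_0$ depend linearly on $f$ and do not depend on $r$, so their norms are at most $Cr^{-N-c}\|f\|_r$. We obtain the decomposition in (A1), with $K=r^{-b}$ for some integer $b\geq1$.

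For uniqueness, let $Lu+v+x^{k+1}Q=0$. The argument for \eqref{E:high} gives $v=0$ and $u\in x^N\cB^1_r$. Then $Q=0$ by the choice of $W_r$, and $u=0$ by \eqref{E:A0}.

We take $\eta=r^{b+1}$. For (A2), fix an integer $M>\max\{N+c,(b+1)(k+3)\}$, and let $H$ be the part of the marking $\hat H$ of degree less than $M$. The substitution $y=Hz$ gives a system $A_*+F$ with $F=O(x^M)$, whose marking $H^{-1}\hat H$ is congruent to $I$ modulo $x^M$. So $\|F\|_r\leq Cr^M\leq\eta^{k+3}$ for small $r$. The constant is uniform on bounded sets of $Q$, because the coefficients of $\hat H_Q$ are polynomials in $Q$. \qed

\subsection{The nonresonant case}

We prove Proposition~\ref{P:adm}(ii). Here $N=1$ and $c=k$, and $U_r$ consists of the matrices whose diagonal vanishes at $0$. The operator $L$ acts entry by entry. On a diagonal entry it is $x^{k+1}d/dx$, and (A1) holds for this entry with the bound $r^{-k}$.

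On the entry $(i,j)$, $i\ne j$, it is $\ell=x^{k+1}d/dx-\lambda(x)$, where
\[
\lambda=\Lambda_{ii}-\Lambda_{jj}=\sum_{l=0}^k\gamma_lx^l,\qquad \gamma_0=\lambda_i-\lambda_j\neq0 .
\]
Put $e_m=(x/r)^m$ and $\nu=N_{ij}+k+1$, so that $\nu r^k=|\gamma_0|+O(r^k)$. The corresponding entry of $x^{k+1}W_r$ is spanned by the $e_m$ with $m$ in the \emph{window} $\{\nu,\dots,\nu+k-1\}$. We have
\[
\ell e_m=(m-\gamma_k)r^ke_{m+k}-\sum_{l=0}^{k-1}\gamma_lr^le_{m+l}.
\]
Let $\Pi_0$ be the coordinate projection onto the window. Define an operator $\mathsf S$, vanishing on the window, by
\[
\mathsf Se_m=-\frac{e_m}{\gamma_0}\quad(m<\nu),\qquad \mathsf Se_m=\frac{e_{m-k}}{(m-k-\gamma_k)r^k}\quad(m\geq\nu+k).
\]
Then $\|\mathsf Sf\|_r\leq C\|f\|_r$. Moreover $(\mathsf S,\Pi_0)$ maps the scalar space $\cB_r$ isomorphically onto the product of $\cB^1_r$ and the span of the window. It thus suffices to invert $\ell\mathsf S+\Pi_0=\mathrm{id}-\mathsf T$. The operator $\mathsf T$ vanishes on the window, and
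\begin{align*}
\mathsf Te_m&=\frac1{\gamma_0}\Bigl((m-\gamma_k)r^ke_{m+k}-\sum_{l=1}^{k-1}\gamma_lr^le_{m+l}\Bigr),&&m<\nu,\\
\mathsf Te_m&=\frac1{(m-k-\gamma_k)r^k}\sum_{l=0}^{k-1}\gamma_lr^le_{m-k+l},&&m\geq\nu+k .
\end{align*}
Let $\delta(m)$ be the distance from $m$ to the window. All the indices occurring in $\mathsf Te_m$ are at distance at most $\delta(m)-1$ from the window. By the choice of $\nu$, we have $\|\mathsf Te_m\|_r\leq1+Cr$ for all $m$, and $\|\mathsf Te_m\|_r\leq\frac12$ if $\delta(m)>3\nu$.

Put $\beta=(1+Cr)/(1-r)$, and give $e_m$ the weight $\beta^{\min\{\delta(m),3\nu\}}$. In the weighted $\ell^1$ norm, $\mathsf T$ has norm at most $1-r$. Returning to the original norm, we get
\[
\|(\mathrm{id}-\mathsf T)^{-1}\|\leq r^{-1}\beta^{3\nu}\leq r^{-1}\exp(Cr^{1-k}).
\]
So (A1) holds with $K=Cr^{-k}\exp(Cr^{1-k})$. With $\eta=\exp(-r^{1/2-k})$, we have $K\eta\to0$.

It remains to prove (A2), which amounts to the classical Gevrey estimate of the normalizing series. We include the proof for the sake of uniformity. After a polynomial substitution, the marked system has the form $A=\Lambda+x^{k+1}R$, with $\hat H=I+\hat u$ and $\hat u(0)=0$. The systems $(A_Q,\hat H_Q)$ already have this form. The equation of the marking reads
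\[
\hat u_{ii}'=(R\hat H)_{ii},\qquad \hat u_{ij}=\frac{x^{k+1}}{\Lambda_{ii}-\Lambda_{jj}}\bigl(\hat u'_{ij}-(R\hat H)_{ij}\bigr)\quad(i\neq j).
\]
Let $M=\lfloor\theta r^{-k}\rfloor$, with $\theta>0$, and let $u$ be the part of $\hat u$ of degree at most $M$. Truncating these identities gives
\[
\|u\|_{2r}\leq C\,2^k\theta\,\|u\|_{2r}+Cr\,(1+\|u\|_{2r}),
\]
where $C$ depends only on $\Lambda$ and on a bound for $R$ on a fixed disk. We fix $\theta$ such that $C2^k\theta\leq\frac12$, and we obtain $\|u\|_{2r}=O(r)$.

Put $H=I+u$. The matrix $AH-x^{k+1}H'-H\Lambda$ is bounded in $\cB_{2r}$ and vanishes to order $M+1$. Its norm in $\cB_r$ is therefore $O(2^{-M})$. The substitution $y=Hz$ thus gives a system $\Lambda+F$ with $F\in x^{M+1}\cB_r$ and
\[
\|F\|_r\leq C\,2^{-\theta r^{-k}}\leq\eta^{k+3}
\]
for small $r$. Its marking $H^{-1}\hat H$ is congruent to $I$ modulo $x$. This proves (A2), and completes the proofs of Theorems~\ref{T:NF} and~\ref{T:nonres}. \qed

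\section{Discussion and directions for further research}

The normal form and the classification theorem hold for every singular point and every unfolding. The equivalence is a linear group action when $G$ is reductive, and Example~\ref{X:nonred} shows that this cannot be expected in general. Three points are left open.

First, the exponents are explicit only in the nonresonant case. In general they come from an argument of maximal volume, and one would like to read them from the exponential parts $q_i-q_j$.

Second, for $\e\neq0$ the germ $S(\e)$ depends on the choice of $r$. We do not have a closed formula relating it to the unfolded Stokes matrices of \cite{LR,HLR}.

Third, in the resonant case we do not claim that $v$ is a formal invariant of the unfolding. The formal classification of resonant unfoldings, in powers of both $x$ and $\e$, is a separate question, which can now be studied within the finite dimensional family \eqref{E:NF}.

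\end{document}
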